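\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\d{\mathrm{d}}
\def\sd{{\mathsf d}}
\def\sw{{\mathsf w}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\XX{{\mathbb X}}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\l{\lambda}
\def\t{\theta}
\def\o{\omega}
\def\vp{\varphi}

\begin{document}

\title[Localized polynomial frames for doubling measures]{Localized polynomial frames and approximation for all doubling measures on conic, hyperbolic and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A10, 41A17, 41A63, 42C40}
\keywords{Best approximation, conic domain, convex body, doubling measure, Dubiner distance, localized kernel, polynomial frame}

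\begin{abstract}
We show that a compact homogeneous space in $\RR^d$ carries highly localized kernels that reproduce polynomials if and only if its distance is equivalent to the Dubiner distance. In that case every doubling measure admits a tight polynomial frame with almost exponential localization. No addition formula or spectral operator is needed. On double conic and hyperbolic domains, this extends results of Y.~Xu from even functions and special weights to all functions and all doubling measures. We also prove direct and inverse theorems of every integer order for best approximation in $L^p$, $1\le p\le\infty$, on these domains. The same results hold on every convex body.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{X2}, Xu constructed localized tight frames and characterized best approximation by polynomials on the surface
$$
\XX_0^{d+1}=\big\{(x,t)\in\RR^d\times\RR:\ \|x\|^2=t^2-\varrho^2,\ \varrho\le |t|\le\sqrt{1+\varrho^2}\big\},\qquad d\ge2,\ \varrho\ge0,
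$$
and on the solid $\XX^{d+1}$ defined by $\|x\|^2\le t^2-\varrho^2$ with the same range of $t$. These are double cones if $\varrho=0$ and hyperboloids of two sheets if $\varrho>0$. His theorems concern functions even in $t$, and his localization and direct estimates require special weights. We remove both restrictions, by a method that applies to many other domains.

\subsection{Motivation}
Let $\Omega\subset\RR^d$ be a compact set with more than one point, and let $\Pi_n$ be the space of real polynomials of degree at most $n$ restricted to $\Omega$. Let $\sd$ be a distance that induces the usual topology of $\Omega$, with open balls $B(x,h)$. A finite Borel measure $\sw$ is doubling if $0<\sw(B(x,2h))\le c\,\sw(B(x,h))$ for all $x$ and $h>0$. We then call $(\Omega,\sw,\sd)$ a homogeneous space and write
$$
\sw_n(x)=\sw(B(x,1/n)),\qquad K*f(x)=\int_\Omega K(x,y)f(y)\,\d\sw(y).
$$

Localized polynomial frames are usually built from kernels $\sum_j\widehat a(j/n)P_j(x,y)$, where $\widehat a$ is a smooth cut-off function and $P_j$ is the reproducing kernel of the orthogonal polynomials of degree $j$. Their decay is derived from an addition formula for $P_j$, as in \cite{IPX,NPW,PX,X1,X2}, or from heat kernel bounds for an operator with polynomial eigenfunctions, as in \cite{CKP}. Both tools exist only for a few domains and weights; see the survey \cite{X4}.

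On $\XX_0^{d+1}$ and $\XX^{d+1}$, the weights that have localized frames in \cite{X2} are, for $\varrho=0$,
$$
(1-t^2)^{\gamma-\frac12}\quad\text{and}\quad |t|(1-t^2)^{\gamma-\frac12}(t^2-\|x\|^2)^{\mu-\frac12},\qquad \gamma,\mu\ge0,
$$
respectively. The Lebesgue measure on the solid double cone is not among them. The later papers \cite{X3,X5} on symmetric domains still rely on parity in $t$, and \cite{GX} treats the single cone. For general domains, best approximation has been characterized by Totik \cite{T} in the uniform norm and by Dai and Prymak \cite{DP1} in unweighted $L^p$ on $C^2$ domains. We know of no earlier construction of highly localized tight polynomial frames on an arbitrary convex body, or for an arbitrary doubling weight even on an interval.

\subsection{Main results}
The Dubiner distance \cite{Du} of $\Omega$ is
$$
\sd_\Omega(x,y)=\sup\Big\{\tfrac1k\,|\arccos g(x)-\arccos g(y)|:\ k\ge1,\ g\in\Pi_k,\ \|g\|_\infty\le1\Big\}.
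$$
We call $\vp:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is concave, $\vp(0)=0$, $\vp(t)\ge\sqrt t$, and
\begin{equation}\label{eq:gauge}
\int_1^\infty \vp(t)\,t^{-2}\,\d t<\infty .
\end{equation}
An example is $\sqrt t+t/\log^2(e^3+t)$. Every gauge is nondecreasing and subadditive.

\begin{thm}\label{thm:kernel}
Let $(\Omega,\sw,\sd)$ be a homogeneous space and let $\vp$ be a gauge. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\sd\sim\sd_\Omega$.
\item For each $n\ge1$ there is a symmetric kernel $L_n$, a polynomial of degree at most $2n$ in each variable, such that $L_n*g=g$ for $g\in\Pi_n$ and
\begin{align}
|L_n(x,y)|&\le \frac{c\,e^{-\vp(n\sd(x,y))}}{\sqrt{\sw_n(x)\sw_n(y)}},\label{eq:A1}\\
|L_n(x,y)-L_n(x',y)|&\le \frac{c\,n\sd(x,x')\,e^{-\vp(n\sd(x,y))}}{\sqrt{\sw_n(x)\sw_n(y)}},\qquad \sd(x,x')\le \tfrac1n.\label{eq:A2}
\end{align}
\end{enumerate}
\end{thm}

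Estimates \eqref{eq:A1} and \eqref{eq:A2} are stronger forms of Assertions 1 and 2 in \cite{X2}, which ask for decay like every power of $1+n\sd(x,y)$. Such power decay already implies (i), and (i) does not involve the measure. Hence on each space that is localizable for one weight, such as the interval, sphere, ball, simplex or single cone, (ii) holds for all doubling measures. Condition \eqref{eq:gauge} cannot be weakened (Proposition \ref{prop:sharp}).

\begin{thm}\label{thm:frame}
Let $(\Omega,\sw,\sd)$ be a homogeneous space with $\sd\sim\sd_\Omega$, and let $\vp$ be a gauge. Let $\delta>0$ be sufficiently small and, for $j\ge0$, let $\Xi_j$ be any maximal $\delta2^{-j}$-separated subset of $\Omega$. There are polynomials $\psi_{\xi,j}\in\Pi_{2^{j+1}}$, $\xi\in\Xi_j$, orthogonal to $\Pi_{2^{j-1}}$ if $j\ge1$, such that for every $f\in L^2(\Omega,\sw)$,
\begin{equation}\label{eq:tight}
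f=\sum_{j=0}^\infty\sum_{\xi\in\Xi_j}\la f,\psi_{\xi,j}\ra\psi_{\xi,j},\qquad
\|f\|_2^2=\sum_{j=0}^\infty\sum_{\xi\in\Xi_j}|\la f,\psi_{\xi,j}\ra|^2,
\end{equation}
and
\begin{equation}\label{eq:needle}
|\psi_{\xi,j}(x)|\le \frac{c\,e^{-\vp(2^j\sd(x,\xi))}}{\sqrt{\sw(B(x,2^{-j}))}},\qquad x\in\Omega.
\end{equation}
\end{thm}

Let $E_n(f)_p=\inf_{g\in\Pi_n}\|f-g\|_p$. A general doubling measure comes with no spectral operator, so we measure smoothness by local approximation, in the manner of Brudnyi \cite{Br}. For an integer $r\ge1$, define
$$
\o_r(f,h)_p=\sup_{\Xi}\Big\|\Big\{\inf_{P\in\Pi_{r-1}}\|f-P\|_{L^p(B(\xi,h),\sw)}\Big\}_{\xi\in\Xi}\Big\|_{\ell^p},
$$
where $\Xi$ runs over the $h$-separated subsets of $\Omega$.

\begin{thm}\label{thm:domains}
Let $\Omega$ be $\XX_0^{d+1}$ or $\XX^{d+1}$ with the distance \eqref{eq:distX}, or any convex body with the distance \eqref{eq:distC}. Then $\sd\sim\sd_\Omega$, and the surface or Lebesgue measure is doubling. For every doubling measure $\sw$ on $\Omega$, the kernels of Theorem \ref{thm:kernel} and the frames of Theorem \ref{thm:frame} exist. Moreover, for $r\ge1$, $1\le p\le\infty$ and every $f\in L^p(\Omega,\sw)$,
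\begin{align}
E_n(f)_p&\le c\,\o_r(f,n^{-1})_p+c\,e^{-\sqrt n}\|f\|_p,&& n\ge 2r,\label{eq:direct}\\
\o_r(f,n^{-1})_p&\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)_p,&& n\ge1.\label{eq:inverse}
\end{align}
The last term of \eqref{eq:direct} can be omitted on the double cones and on convex bodies.
\end{thm}

In particular, for $0<s<r$, $E_n(f)_p=O(n^{-s})$ if and only if $\o_r(f,n^{-1})_p=O(n^{-s})$. When $\varrho>0$ some extra term is necessary, since $\operatorname{sign}t$ is not a polynomial on $\Omega$ and its modulus vanishes for $h\le2\varrho$. Our kernels are not of the form $\sum_j\widehat a(j/n)P_j$, and we make no claim about kernels of that form. Nor do we compare $\o_r$ with the $K$-functional of \cite{X2}.

The proof has two main steps. The first produces, from the Dubiner distance and doubling alone, a fast decaying polynomial $R_n(x,y)$ in \emph{both} variables that equals $1$ on the diagonal. We take $L_n$ to be the product of $R_n$ and a Christoffel--Darboux kernel. The second step obtains a tight frame from the sine and cosine of the operator $\frac\pi2L_n$.

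Several ingredients have earlier sources. Mhaskar and Prestin \cite{MP} localized kernels on the interval by multiplying them by a fast decaying polynomial. Such polynomials go back to Ivanov and Totik \cite{IT}, who found the role of \eqref{eq:gauge}. Fast decaying polynomials with a fixed center on convex bodies are due to Dai and Prymak \cite{DP2}, building on \cite{Du}. Our algebra of kernels is of Jaffard's type \cite{J}, and the sine and cosine are an operator version of the device familiar from Meyer's wavelets.

\subsection{Organization and convention}
Section 2 collects preliminaries. Section 3 proves Theorems \ref{thm:kernel} and \ref{thm:frame}, and derives \eqref{eq:direct} and \eqref{eq:inverse} from three local assertions. Sections 4 and 5 prove Theorem \ref{thm:domains} for the conic and hyperbolic domains and for convex bodies, respectively.

Functions are real valued. Norms and inner products are taken with respect to $\sw$, and $L^\infty$ is understood as $C(\Omega)$. Positive constants $c,c',c_1,\dots$ may depend on $(\Omega,\sw,\sd)$, $\vp$, $\delta$ and $r$, but not on degrees, radii, points or functions. We write $A\sim B$ if $c'A\le B\le cA$.

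\section{Preliminaries}

We recall the consequences of doubling that we need, and then show that the Dubiner distance measures the degree required to separate two points.

\subsection{Doubling measures}
There is an $\a>0$ such that, for $\tau\ge1$,
\begin{equation}\label{eq:doub}
\sw(B(x,\tau h))\le c\tau^\a\sw(B(x,h)),\qquad \sw_n(x)\le c(1+n\sd(x,y))^\a\sw_n(y).
\end{equation}
A set is $h$-separated if its distinct points are at distance at least $h$. If it is maximal, the balls of radius $h$ about its points cover $\Omega$. Comparing measures of disjoint balls shows that an $h$-separated set $\Xi$ satisfies
\begin{equation}\label{eq:count}
\#\big(\Xi\cap B(x,\tau h)\big)\le c\tau^\a,\qquad\tau\ge1.
\end{equation}
Summing over dyadic annuli gives, for $\k>2\a$,
\begin{equation}\label{eq:int}
\int_\Omega\Big(\frac1{\sw_n(x)}+\frac1{\sw_n(y)}\Big)\frac{\d\sw(y)}{(1+n\sd(x,y))^\k}\le c.
\end{equation}

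\subsection{The Dubiner distance}
The definition gives $c\|x-y\|\le\sd_\Omega(x,y)\le\pi$ and
\begin{equation}\label{eq:Bern}
|g(x)-g(y)|\le n\,\sd_\Omega(x,y)\|g\|_\infty,\qquad g\in\Pi_n.
\end{equation}
The following lemma is a converse. A related amplification argument appears in \cite{PV}.

\begin{lem}\label{lem:sep}
For $x\ne y$ there is a polynomial $q$ of degree at most $c/\sd_\Omega(x,y)$ with $0\le q\le1$ on $\Omega$, $q(x)=1$ and $q(y)\le\frac34$. Consequently, if a distance $\sd$ satisfies $|g(x)-g(y)|\le cn\sd(x,y)\|g\|_\infty$ for all $n$ and $g\in\Pi_n$, then $\sd_\Omega\le c'\sd$.
\end{lem}

\begin{proof}
Choose $g\in\Pi_k$ with $\|g\|_\infty\le1$ such that $\t_1=\arccos g(x)$ and $\t_2=\arccos g(y)$ satisfy $\gamma:=|\t_1-\t_2|\ge k\sd_\Omega(x,y)/2$. The function $\min\{1,|\t-\t_2|/\gamma\}$ on $[0,\pi]$ has an even periodic extension with Lipschitz constant $1/\gamma$. Convolving with Jackson's positive kernel approximates it within $\frac14$ by $Q(\cos\t)$, where $Q$ is a polynomial of degree at most $c/\gamma$ with $0\le Q\le1$ on $[-1,1]$. Then $G=Q\circ g$ satisfies $G(x)-G(y)\ge\frac12$, and we take $q=1-(G-G(x))^2$. Applying the assumed inequality to $q$ proves the last statement.
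\end{proof}

\section{Homogeneous spaces with the Dubiner distance}

In this section $(\Omega,\sw,\sd)$ is a homogeneous space with $\sd\sim\sd_\Omega$, except where we prove the necessity of this condition. We construct in turn fast decaying polynomials, kernels, cubature rules and frames. The last subsection treats best approximation.

\subsection{Fast decaying polynomials}

\begin{prop}\label{prop:R}
Let $\vp$ be a gauge. For each $n\ge1$ there is a symmetric polynomial $R_n(x,y)$, of degree at most $n/2$ in each variable, such that on $\Omega\times\Omega$,
$$
R_n(x,x)=1,\qquad 0\le R_n(x,y)\le\min\big\{1,\,c\,e^{-\vp(n\sd(x,y))}\big\}.
$$
\end{prop}

\begin{proof}
Let $\Delta$ be the diameter of $(\Omega,\sd)$ and let $0<h\le\Delta$.

\emph{Step 1: one center.} Fix $z\in\Omega$ and let $A_k=\{y:2^kh\le\sd(z,y)<2^{k+1}h\}$, $k\ge0$. For $y\in A_k$, Lemma \ref{lem:sep} gives $q_y$ of degree at most $c/(2^kh)$ with $0\le q_y\le1$, $q_y(z)=1$ and $q_y(y)\le\frac34$. By \eqref{eq:Bern}, $q_y\le\frac78$ on $B(y,\varepsilon2^kh)$ for a small constant $\varepsilon$. Let $Y_k$ be a maximal $\varepsilon2^kh$-separated subset of $A_k$. By \eqref{eq:count}, $\#Y_k\le c$. Choose an integer $M$ with $(7/8)^M\le2^{-\a-1}$ and form the finite product
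$$
T_z=\prod_{k\ge0}\prod_{y\in Y_k}q_y^{M(k+1)}.
$$
Its degree is at most $ch^{-1}\sum_k(k+1)2^{-k}\le c/h$. Moreover,
\begin{equation}\label{eq:Tz}
0\le T_z\le1,\qquad T_z(z)=1,\qquad T_z\le2^{-(k+1)(\a+1)}\ \text{ on }A_k.
\end{equation}
By \eqref{eq:Bern}, $T_z\ge\frac78$ on $B(z,ah)$ for a constant $a\in(0,1]$.

\emph{Step 2: one scale.} Let $\Xi$ be a maximal $ah$-separated set. By \eqref{eq:count} and \eqref{eq:Tz}, $\sum_{\xi\in\Xi}T_\xi(x)\le c_1$ on $\Omega$. Define
$$
H_h(x,y)=\frac1{2c_1}\sum_{\xi\in\Xi}\big(T_\xi(x)-T_\xi(y)\big)^2.
$$
This symmetric polynomial has degree at most $c_2/h$ in each variable, vanishes on the diagonal, and satisfies $0\le H_h\le1$. Suppose $\sd(x,y)\ge2h$ and choose $\xi\in\Xi$ with $\sd(x,\xi)<ah$. Then $\sd(y,\xi)\ge h$, so $T_\xi(x)\ge\frac78$ and $T_\xi(y)\le\frac12$. Hence $H_h(x,y)\ge\eta:=9/(128c_1)$.

\emph{Step 3: all scales.} Let $\nu_k=\lceil\vp(2^{k+2})/\eta\rceil$. By \eqref{eq:gauge}, we can fix $k_0$ so that $c_2\sum_{k\ge k_0}2^{-k}\nu_k\le\frac12$. Define
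$$
R_n=\prod_{k\ge k_0,\ 2^k\le n\Delta}\big(1-H_{2^k/n}\big)^{\nu_k},
$$
where an empty product is $1$. The degree is at most $n/2$ in each variable, $0\le R_n\le1$, and $R_n(x,x)=1$. If $2^{k+1}\le n\sd(x,y)<2^{k+2}$ with $k\ge k_0$, the $k$-th factor occurs and is at most $e^{-\eta\nu_k}\le e^{-\vp(n\sd(x,y))}$. If $n\sd(x,y)<2^{k_0+1}$, the stated bound holds with $c=e^{\vp(2^{k_0+1})}$.
\end{proof}

\subsection{Highly localized kernels}
Fix a gauge $\vp$ and put
$$
\Phi(t)=(1+t)^\k e^{\vp(t)},\qquad \k=2\a+1.
$$
Then $\log\Phi$ is a gauge, and from now on $R_n$ is the polynomial associated with it. Thus $R_n(x,y)\le c/\Phi(n\sd(x,y))$. As in \cite{Dai}, we use a maximal function,
$$
g_n^*(x)=\sup_{z\in\Omega}\frac{|g(z)|}{\Phi(n\sd(x,z))}.
$$
Note that $\|gR_n(x,\cdot)\|_\infty\le c\,g_n^*(x)$, and that $g^*_n(x')\le\Phi(1)g_n^*(x)$ if $\sd(x,x')\le1/n$.

\begin{lem}\label{lem:local}
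For $g\in\Pi_{2n}$ and $x\in\Omega$,
\begin{align}
|g(x)|^2&\le c\,\|g\|_2^2/\sw_n(x),\label{eq:Nik}\\
|g(x)-g(x')|&\le c\,n\sd(x,x')\,g_n^*(x),\qquad\sd(x,x')\le 1/n.\label{eq:locB}
\end{align}
\end{lem}

\begin{proof}
Let $T=R_n(x,\cdot)$ and $G=gT\in\Pi_{3n}$, and let $|G|$ attain its maximum at $z$. By \eqref{eq:Bern}, $|G|\ge\frac12\|G\|_\infty\ge\frac12|g(x)|$ on $B=B(z,a/n)$ for a constant $a\in(0,1]$. For $y\in B$, \eqref{eq:doub} gives $\sw_n(x)\le c(1+n\sd(x,y))^\a\sw(B)$. Therefore
$$
|g(x)|^2\le\frac4{\sw(B)}\int_BG^2\,\d\sw\le\frac c{\sw_n(x)}\int_Bg(y)^2T(y)^2(1+n\sd(x,y))^\a\,\d\sw(y),
$$
which proves \eqref{eq:Nik}. For \eqref{eq:locB}, write
$$
g(x)-g(x')=\big(G(x)-G(x')\big)+g(x')\big(T(x')-T(x)\big)
$$
and apply \eqref{eq:Bern} to $G$ and to $T$.
\end{proof}

For a continuous kernel $K$, define
$$
\|K\|_{(n)}=\sup_{x,y}|K(x,y)|\sqrt{\sw_n(x)\sw_n(y)}\,\Phi(n\sd(x,y)).
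$$

\begin{lem}\label{lem:alg}
Let $K,K'$ be continuous kernels. With constants independent of $n$ and of $p\in[1,\infty]$,
\begin{enumerate}[\rm(a)]
\item the kernel of the composition satisfies $\|K*K'\|_{(n)}\le c_0\|K\|_{(n)}\|K'\|_{(n)}$;
\item $\|K*f\|_p\le\|(K*f)_n^*\|_p\le c\|K\|_{(n)}\|f\|_p$;
\item $K(\cdot,y)_n^*(x)\le c\|K\|_{(n)}e^{-\vp(n\sd(x,y))}/\sqrt{\sw_n(x)\sw_n(y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=n\sd(x,z)$, $b=n\sd(z,y)$ and $s=n\sd(x,y)\le a+b$. Since $\vp(s)\le\vp(a)+\vp(b)$ and $\max\{a,b\}\ge s/2$,
$$
\frac1{\Phi(a)\Phi(b)}\le\frac{2^\k}{\Phi(s)}\Big(\frac1{(1+a)^\k}+\frac1{(1+b)^\k}\Big).
$$
Integrating against $\d\sw(z)/\sw_n(z)$ and using \eqref{eq:int} proves (a). Next, use \eqref{eq:doub} to replace $\sw_n(z)$ by $\sw_n(x)$ or by $\sw_n(y)$. This gives
$$
\frac{|K(z,y)|}{\Phi(a)}\le c\|K\|_{(n)}e^{-\vp(s)}\min\Big\{\frac1{\sqrt{\sw_n(x)\sw_n(y)}},\ \frac1{\sw_n(y)}\Big\}.
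$$
The first bound is (c). The second gives
$$
(K*f)_n^*(x)\le c\|K\|_{(n)}\int_\Omega\frac{e^{-\vp(n\sd(x,y))}}{\sw_n(y)}|f(y)|\,\d\sw(y).
$$
By \eqref{eq:int}, the last kernel has bounded integrals in each variable, so Schur's test proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Assume (i). Let $N=n+\lfloor n/2\rfloor$ and let $K_N$ be the reproducing kernel of $\Pi_N$ in $L^2(\Omega,\sw)$. Define
\begin{equation}\label{eq:Ln}
L_n(x,y)=K_N(x,y)R_n(x,y).
\end{equation}
This kernel is symmetric and has degree at most $2n$ in each variable. If $g\in\Pi_n$, then $gR_n(x,\cdot)\in\Pi_N$, so $L_n*g(x)=g(x)R_n(x,x)=g(x)$. By \eqref{eq:Nik}, $K_N(x,x)\le c/\sw_n(x)$. Since $K_N(x,y)^2\le K_N(x,x)K_N(y,y)$, we obtain
\begin{equation}\label{eq:Lnorm}
\|L_n\|_{(n)}\le c.
\end{equation}
This implies \eqref{eq:A1}. Estimate \eqref{eq:A2} follows from \eqref{eq:locB} with $g=L_n(\cdot,y)$ and Lemma \ref{lem:alg}(c).

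Conversely, assume (ii). We use only decay like a sufficiently high power of $1+n\sd(x,y)$, and \eqref{eq:A2} only for $\sd(x,x')\le\delta_1/n$ with some $\delta_1>0$. Let $g\in\Pi_n$. Integrating \eqref{eq:A2} against $g$ and using \eqref{eq:int} gives $|g(x)-g(x')|\le cn\sd(x,x')\|g\|_\infty$ in this range, and outside it the inequality is trivial. By Lemma \ref{lem:sep}, $\sd_\Omega\le c\,\sd$.

Also, \eqref{eq:A1} and \eqref{eq:int} give
\begin{equation}\label{eq:tail}
\int_{\sd(x,y)\ge M/n}|L_n(x,y)|\,\d\sw(y)\le\frac c{1+M},\qquad M\ge0.
\end{equation}
Fix $M$ so that the right side is at most $\frac14$. Given $x\ne y$, let $h=\sd(x,y)$, $n=\lceil2M/h\rceil\le c/h$ and $g=L_n*\chi_{B(x,h/2)}\in\Pi_{2n}$. Since $L_n*1=1$, \eqref{eq:tail} shows that $g(x)\ge\frac34$, $g(y)\le\frac14$ and $\|g\|_\infty\le c$. By \eqref{eq:Bern}, $\frac12\le cn\sd_\Omega(x,y)$. Thus $\sd\le c\,\sd_\Omega$.
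\end{proof}

By \eqref{eq:Lnorm} and Lemma \ref{lem:alg}(b), for $1\le p\le\infty$,
\begin{equation}\label{eq:max}
\|f-L_n*f\|_p\le cE_n(f)_p,\qquad\text{and}\qquad \|g_n^*\|_p\le c\|g\|_p\quad\text{for }g\in\Pi_n.
\end{equation}

The next proposition applies to every domain in Theorem \ref{thm:domains}. Its proof is the classical logarithmic integral argument; compare \cite{IT}.

\begin{prop}\label{prop:sharp}
Suppose that $\Omega$ contains a segment or a circle. Let $\vp$ be concave with $\vp(0)=0$ and $\vp(t)\ge\sqrt t$. If kernels as in Theorem \ref{thm:kernel}{\rm(ii)} exist, then \eqref{eq:gauge} holds.
\end{prop}

\begin{proof}
The proof that (ii) implies (i) did not use \eqref{eq:gauge}, so $\sd(x,y)\ge c\|x-y\|$. Parametrize the segment or circle by a trigonometric polynomial $x(\t)$ of degree one with $\|x(\t)-x(0)\|\ge c|\t|$ for $|\t|\le1$. With $M$ as above, let $q(\t)=(L_n*\chi_{B(x(0),M/n)})(x(\t))$. This trigonometric polynomial has degree at most $2n$ and satisfies $q(0)\ge\frac34$ and $|q|\le c$. By \eqref{eq:A1}, \eqref{eq:doub} and the concavity of $\vp$, also $|q(\t)|\le ce^{-c'\vp(n|\t|)}$ for $|\t|\le1$.

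Bernstein's inequality gives $|q(ia/n)|\ge\frac12$ for a small constant $a>0$. Since $e^{2inz}q(z)$ is bounded in the upper half plane,
$$
\log|q(ia/n)|-2a\le\frac1\pi\int_\RR\frac{a\log|q(t/n)|}{a^2+t^2}\,\d t\le c-c'\int_0^n\frac{\vp(t)}{a^2+t^2}\,\d t.
$$
Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{MZ inequality and positive cubature rules}
The Marcinkiewicz--Zygmund (MZ) inequality and the cubature rule now follow by the duality argument of \cite{MNW}.

\begin{prop}\label{prop:cub}
There is a $\delta_0\in(0,1]$ with the following property. If $0<\delta\le\delta_0$ and $\Xi$ is a maximal $\delta/n$-separated set, there are numbers $\l_\xi\sim\sw(B(\xi,\delta/n))$ such that, for $g\in\Pi_n$ and $1\le p\le\infty$,
$$
\int_\Omega g\,\d\sw=\sum_{\xi\in\Xi}\l_\xi g(\xi),\qquad \|g\|_p\sim\big\|\{\l_\xi^{1/p}g(\xi)\}_{\xi\in\Xi}\big\|_{\ell^p}.
$$
\end{prop}

\begin{proof}
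Assigning each point to a nearest element of $\Xi$ gives a Borel partition $\{Q_\xi\}$ with $B(\xi,\frac\delta{2n})\subset Q_\xi\subset B(\xi,\frac\delta n)$. Let $\tilde g=\sum_\xi g(\xi)\chi_{Q_\xi}$. By \eqref{eq:locB}, $|g-\tilde g|\le c\delta g_n^*$. Hence \eqref{eq:max} gives $\|g-\tilde g\|_p\le\frac14\|g\|_p$ if $\delta_0$ is small. In particular $\|\tilde g\|_p\sim\|g\|_p$, and
$$
\Big|\int_\Omega(g-\tilde g)\,\d\sw\Big|\le\frac13\sum_\xi\sw(Q_\xi)|g(\xi)|.
$$
By the Hahn--Banach theorem, the integral equals $\sum_\xi\varepsilon_\xi\sw(Q_\xi)g(\xi)$ for all $g\in\Pi_n$, with $|\varepsilon_\xi|\le\frac13$. Take $\l_\xi=(1+\varepsilon_\xi)\sw(Q_\xi)$.
\end{proof}

\subsection{Localized polynomial frame}
The operators defined by \eqref{eq:Ln} need not be positive, so their differences may have no square roots. The sine and cosine get around this without any loss of decay. We use the same letter for a kernel and its operator.

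\begin{proof}[Proof of Theorem \ref{thm:frame}]
Construct $L_n$ with the gauge $2\vp$, and define self-adjoint operators on $L^2(\Omega,\sw)$ by
$$
S_j=\sin\big(\tfrac\pi2L_{2^j}\big),\qquad C_j=\cos\big(\tfrac\pi2L_{2^j}\big),\qquad j\ge0.
$$
Both $S_j$ and $C_j-I$ are entire power series in $L_{2^j}$ without constant term. By \eqref{eq:Lnorm} and Lemma \ref{lem:alg}(a), the series of kernels converge in the norm $\|\cdot\|_{(2^j)}$ associated with $2\vp$, with a bound independent of $j$. The sums are symmetric polynomials of degree at most $2^{j+1}$ in each variable. Since $L_{2^j}$ is the identity on $\Pi_{2^j}$, we have $S_jg=g$ and $C_jg=0$ for $g\in\Pi_{2^j}$.

Let $F_0=S_0$ and $F_j=S_jC_{j-1}$ for $j\ge1$. The ranges of $C_{j-1}-I$ and $S_{j-1}$ lie in $\Pi_{2^j}$. Hence
$$
F_j=S_j+(C_{j-1}-I),\qquad S_jS_{j-1}=S_{j-1}=S_{j-1}S_j,
$$
where the last equality follows by taking adjoints. Thus $F_j$ has a symmetric kernel of degree at most $2^{j+1}$ in each variable, and it annihilates $\Pi_{2^{j-1}}$. Because $\vp(2t)\le2\vp(t)$, we have $\|F_j\|_{(2^j)}\le c$ in the norm associated with $\vp$. Furthermore,
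$$
F_j^2=F_jF_j^*=S_j(I-S_{j-1}^2)S_j=S_j^2-S_{j-1}^2,\qquad j\ge1,
$$
so that $\sum_{j\le J}F_j^2=S_J^2$. The operator $S_J$ is a contraction that fixes $\Pi_{2^J}$, and polynomials are dense. Therefore
\begin{equation}\label{eq:Cald}
\sum_{j=0}^\infty\|F_jf\|_2^2=\lim_{J\to\infty}\|S_Jf\|_2^2=\|f\|_2^2.
\end{equation}

Let $\delta\le\delta_0/4$ and let $\l_{\xi,j}$, $\xi\in\Xi_j$, be the weights of Proposition \ref{prop:cub} for the degree $2^{j+2}$. Define
$$
\psi_{\xi,j}(x)=\sqrt{\l_{\xi,j}}\,F_j(x,\xi).
$$
Then $\la f,\psi_{\xi,j}\ra=\sqrt{\l_{\xi,j}}\,F_jf(\xi)$, which vanishes if $j\ge1$ and $f\in\Pi_{2^{j-1}}$. The cubature rule integrates $(F_jf)^2$ exactly, so \eqref{eq:Cald} becomes the second identity in \eqref{eq:tight}. The first is equivalent to it. Finally, \eqref{eq:needle} follows from $\|F_j\|_{(2^j)}\le c$ and $\l_{\xi,j}\le c\,\sw_{2^j}(\xi)$.
\end{proof}

\begin{cor}
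Let $s>0$, $1\le p\le\infty$ and $f\in L^p(\Omega,\sw)$. Then $E_n(f)_p=O(n^{-s})$ if and only if $\big\|\{\l_{\xi,j}^{1/p-1/2}\la f,\psi_{\xi,j}\ra\}_{\xi\in\Xi_j}\big\|_{\ell^p}=O(2^{-js})$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:cub}, the $\ell^p$ norm is equivalent to $\|F_jf\|_p$. By Lemma \ref{lem:alg}(b), $F_j$ and $S_j$ are uniformly bounded on $L^p$. Hence $\|F_jf\|_p\le cE_{2^{j-1}}(f)_p$ for $j\ge1$, and $S_J^2f\to f$ in $L^p$. Consequently $E_{2^{J+1}}(f)_p\le\|f-S_J^2f\|_p\le c\sum_{j>J}\|F_jf\|_p$.
\end{proof}

\subsection{Characterization of best approximation}
Fix $r\ge1$. We use three assertions about $(\Omega,\sd)$, none of which involves the measure.

\smallskip\noindent
\textbf{Assertion A.} For $n\ge1$, $g\in\Pi_n$ and $x\in\Omega$, there is a $P\in\Pi_{r-1}$ such that $|g(y)-P(y)|\le c(n\sd(x,y))^r\|g\|_\infty$ whenever $\sd(x,y)\le\frac1{2n}$.

\smallskip\noindent
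\textbf{Assertion B.} For $P\in\Pi_{r-1}$, $x\in\Omega$ and $h>0$, $\sup_{B(x,2h)}|P|\le c\sup_{B(x,h)}|P|$.

\smallskip\noindent
\textbf{Assertion C.} There is an $h_0\in(0,\infty]$ such that any $x,y$ with $\sd(x,y)<h_0$ are joined by a path in $\{z\in\Omega:\sd(x,z)\le c\,\sd(x,y)\}$.

\begin{lem}\label{lem:Remez}
Under Assertion B there is a $\b>0$ such that, for $P\in\Pi_{r-1}$, $0<h\le1$, $\tau\ge1$ and $1\le p\le\infty$,
$$
\|P\|_{L^p(B(x,\tau h))}\le c\tau^\b\|P\|_{L^p(B(x,h))}.
$$
\end{lem}

\begin{proof}
Let $M=\sup_{B(x,h)}|P|$. Iterating Assertion B gives $\sup_{B(x,\tau h)}|P|\le c\tau^{\b'}M$ for some $\b'$. Assertion B also provides $x'\in B(x,h/2)$ with $|P(x')|\ge c'M$. For $n=\max\{r,\lceil2/h\rceil\}\sim1/h$, the growth bound implies $P_n^*(x')\le cM$. By \eqref{eq:locB}, $|P|\ge c'M/2$ on a ball $B(x',ah)\subset B(x,h)$, where $a$ is a constant. Hence $M\sw(B(x,h))^{1/p}\le c\|P\|_{L^p(B(x,h))}$. The growth bound and \eqref{eq:doub} now give the lemma with $\b=\b'+\a$.
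\end{proof}

\begin{thm}\label{thm:approx}
Assertions B and C imply \eqref{eq:direct}, without its last term if $h_0=\infty$. Assertion A implies \eqref{eq:inverse}.
\end{thm}

\begin{proof}
\emph{Direct estimate.} Let $h=1/n$ and $m=\lfloor n/2\rfloor\ge r$, and construct $L_m$ with the gauge $\sqrt t+t^{2/3}$. Then $L_m*f\in\Pi_n$. Let $\Xi$ be a maximal $h/4$-separated set. For $\xi\in\Xi$, let $B_\xi=B(\xi,h)$, and let $P_\xi\in\Pi_{r-1}$ be a best approximation to $f$ in $L^p(B_\xi)$, with error $e_\xi$. By \eqref{eq:count}, $\Xi$ is a union of boundedly many $h$-separated sets. Hence $\|\{e_\xi\}\|_{\ell^p}\le c\,\o_r(f,h)_p$.

Put $\tau_{\xi\eta}=1+n\sd(\xi,\eta)$. Since $f-L_m*f=(f-P_\xi)-L_m*(f-P_\xi)$, H\"older's inequality, \eqref{eq:A1} and \eqref{eq:doub} give
\begin{equation}\label{eq:d1}
\|f-L_m*f\|_{L^p(B_\xi)}\le c\sum_{\eta\in\Xi}\exp\big(-c'\tau_{\xi\eta}^{2/3}\big)\|f-P_\xi\|_{L^p(B_\eta)}.
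\end{equation}

Suppose $\sd(\xi,\eta)<h_0$. The balls $B(\zeta,h/4)$, $\zeta\in\Xi$, cover the path given by Assertion C. By connectedness, there are distinct points $\xi=\zeta_0,\dots,\zeta_k=\eta$ of $\Xi$ with $\sd(\zeta_i,\zeta_{i+1})<h/2$ and $\tau_{\xi\zeta_i}\le c_1\tau_{\xi\eta}$. Then $B(\zeta_i,h/2)\subset B_{\zeta_i}\cap B_{\zeta_{i+1}}$ and $B_\eta\subset B(\zeta_i,c\tau_{\xi\eta}h)$. By Lemma \ref{lem:Remez},
$$
\|P_{\zeta_{i+1}}-P_{\zeta_i}\|_{L^p(B_\eta)}\le c\,\tau_{\xi\eta}^\b\,(e_{\zeta_i}+e_{\zeta_{i+1}}).
$$
Summing along the chain, we get
$$
\|f-P_\xi\|_{L^p(B_\eta)}\le c\,\tau_{\xi\eta}^\b\sum_{\zeta\in\Xi:\ \tau_{\xi\zeta}\le c_1\tau_{\xi\eta}}e_\zeta.
$$
Interchanging the sums and using \eqref{eq:count}, we see that these $\eta$ contribute at most $c\sum_\zeta\tau_{\xi\zeta}^{-\a-1}e_\zeta$ to \eqref{eq:d1}. The symmetric matrix $(\tau_{\xi\zeta}^{-\a-1})$ has bounded row sums by \eqref{eq:count}, so it is bounded on $\ell^p$. The $\ell^p$ norm in $\xi$ of this contribution is therefore at most $c\,\o_r(f,h)_p$.

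If $\sd(\xi,\eta)\ge h_0$, Lemma \ref{lem:Remez} and $\|P_\xi\|_{L^p(B_\xi)}\le2\|f\|_p$ give $\|f-P_\xi\|_p\le cn^\b\|f\|_p$. Since $\#\Xi\le cn^\a$, the $\ell^p$ norm of the contribution of these $\eta$ is at most
$$
cn^{\b+2\a}e^{-c'(nh_0)^{2/3}}\|f\|_p\le ce^{-\sqrt n}\|f\|_p.
$$
The balls $B_\xi$ cover $\Omega$, so \eqref{eq:direct} follows.

\emph{Inverse estimate.} The modulus is subadditive in $f$ and vanishes on constants. By \eqref{eq:count}, $\o_r(f,h)_p\le c\|f\|_p$. We claim that
\begin{equation}\label{eq:BernR}
\o_r(g,h)_p\le c(kh)^r\|g\|_p,\qquad g\in\Pi_k,\ k\ge1.
\end{equation}
We may assume $h\le1/(2(r+1)k)$. For $\xi\in\Omega$, let $T=1-(1-R_k(\xi,\cdot))^r$. Then $0\le T\le rR_k(\xi,\cdot)$, so $gT\in\Pi_{(r+1)k}$ satisfies $\|gT\|_\infty\le cg_k^*(\xi)$. By \eqref{eq:Bern}, $|1-T|\le c(kh)^r$ on $B(\xi,h)$. Assertion A applied to $gT$ thus gives $P\in\Pi_{r-1}$ with
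$$
|g(y)-P(y)|\le c(kh)^rg_k^*(\xi)\le c(kh)^rg_k^*(y),\qquad y\in B(\xi,h).
$$
The balls $B(\xi,h)$ have bounded overlap when $\xi$ runs over an $h$-separated set. Hence \eqref{eq:max} proves \eqref{eq:BernR}.

Let $g_{-1}$ be a best constant approximation to $f$, and let $g_j\in\Pi_{2^j}$, $j\ge0$, be best approximations. Choose $J$ with $2^J\le n<2^{J+1}$ and write $f=(f-g_J)+g_{-1}+\sum_{j=0}^J(g_j-g_{j-1})$. By \eqref{eq:BernR},
$$
\o_r(f,n^{-1})_p\le cE_{2^J}(f)_p+cn^{-r}\Big(E_0(f)_p+\sum_{j=1}^J2^{jr}E_{2^{j-1}}(f)_p\Big).
$$
Since $E_k(f)_p$ is nonincreasing in $k$, this implies \eqref{eq:inverse}.
\end{proof}

\section{Homogeneous space on double conic and hyperbolic domains}

Let $\Omega$ be $\XX_0^{d+1}$ or $\XX^{d+1}$. Its two halves are the parts $t\ge0$ and $t\le0$. We identify the Dubiner distance, exhibit doubling measures, and verify the three assertions. Constants may depend on $\varrho$.

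\subsection{Distance on the double cone and hyperboloid}
For $z=(x,t)\in\Omega$, let
$$
u=\sqrt{t^2-\varrho^2-\|x\|^2},\qquad v=\sqrt{1+\varrho^2-t^2}.
$$
Put $Y=x$ and $m=d$ on the surface, and $Y=(x,u)$ and $m=d+1$ on the solid. Then $X(z)=(Y,v)\in\SS^m$ and $|t|=\sqrt{\varrho^2+\|Y\|^2}$. We define
\begin{equation}\label{eq:distX}
\sd(z,z')=\|X(z)-X(z')\|+|t-t'|.
\end{equation}
On each half, $|t-t'|\le\|Y-Y'\|$, so $\sd$ is equivalent there to the distance $\arccos\la X(z),X(z')\ra$ used in \cite{X2}. The second term of \eqref{eq:distX} distinguishes $(x,t)$ from $(x,-t)$, as is needed for functions that are not even.

\begin{prop}\label{prop:TaylorX}
Assertion A holds for every $r\ge1$, and $\sd\sim\sd_\Omega$.
\end{prop}

\begin{proof}
Let $g\in\Pi_n$ with $\|g\|_\infty\le1$. We represent $g$ by a polynomial $G$ of degree at most $n$ as follows.
\begin{itemize}
\item On the surface, use $t^2=\varrho^2+\|x\|^2$ to write $G=a(x)+tb(x)$. Put $q_v=1-x\cdot x$.
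\item On the solid, write $G=a(x,t^2)+tb(x,t^2)$. Put $q_u=t^2-\varrho^2-x\cdot x$ and $q_v=1+\varrho^2-t^2$.
\end{itemize}
A \emph{lift} of a complex point $z=(x,t)$ is a vector $X=(x,v)$, respectively $X=(x,u,v)$, with $v^2=q_v(z)$ and $u^2=q_u(z)$. Every lift satisfies $X\cdot X=1$ and
$$
G(z)=A_0(X)+tA_1(X),
$$
where $A_0,A_1$ are polynomials of degree at most $n$ and $n-1$. On the solid they are obtained by substituting $1+\varrho^2-v^2$ for $t^2$ in $a$ and $b$.

\emph{Step 1: bounds on the sphere.} Each $X=(Y,v)\in\SS^m$ is a lift of both points $(x,\pm\sqrt{\varrho^2+\|Y\|^2})$ of $\Omega$. Hence $|A_0|\le1$ and $\sqrt{\varrho^2+\|Y\|^2}\,|A_1|\le1$ on $\SS^m$. For $\xi\in\SS^{m-1}$, the function $\sin\t\,A_1(\xi\sin\t,\cos\t)$ is a trigonometric polynomial of degree at most $n$, bounded by $1$ and vanishing at $0$ and $\pi$. Bernstein's inequality gives $|A_1|\le\pi n/2$ on $\SS^m$. Thus
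\begin{equation}\label{eq:list}
A_0,\qquad\varrho A_1,\qquad Y_iA_1\ \ (1\le i\le m),\qquad A_1/n
\end{equation}
have degree at most $n$ and are bounded by $2$ on $\SS^m$.

A complex $X$ with $X\cdot X=1$ has the form $e\cos(i\tau)+e'\sin(i\tau)$, with $e,e'$ real and orthonormal and $\sinh\tau=\|\operatorname{Im}X\|$. A trigonometric polynomial of degree $n$ grows by a factor of at most $e^{n\tau}$ at $i\tau$. So the polynomials \eqref{eq:list} are bounded by $2e^{n\|\operatorname{Im}X\|}$ at $X$.

\emph{Step 2: bounds on a complex line.} Let $z_0,z\in\Omega$ with $0<h=\sd(z_0,z)\le\frac1{2n}$. Put $z_\zeta=z_0+\zeta(z-z_0)$ for complex $|\zeta|\le1/(nh)$, so that $\|z_\zeta-z_0\|\le1/n$. Let $q$ be $q_u$ or $q_v$, let $q_2$ be its quadratic part, and let $s_0=\sqrt{q(z_0)}$. Then
$$
q(z_\zeta)-q(z_0)=\zeta\big(q(z)-q(z_0)\big)+(\zeta^2-\zeta)\,q_2(z-z_0).
$$
By \eqref{eq:distX}, $|q(z)-q(z_0)|\le h(2s_0+h)$ and $|q_2(z-z_0)|\le h^2$. Hence
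$$
|q(z_\zeta)-s_0^2|\le2s_0/n+3/n^2.
$$
Let $s$ be a square root of $q(z_\zeta)$ with $\operatorname{Re}s\ge0$. Then $|s+s_0|\ge\max\{s_0,|s-s_0|\}\ge\frac23s_0+\frac13|s-s_0|$, and the last display forces $|s-s_0|\le3/n$.

Therefore $z_\zeta$ has a lift $X_\zeta=(Y_\zeta,v_\zeta)$ within $7/n$ of the real point $X(z_0)=(Y_0,v_0)$. Moreover,
$$
|t_\zeta|\le\varrho+\|Y_0\|+1/n\le\varrho+\|Y_\zeta\|+8/n.
$$
By Step 1, $|G(z_\zeta)|\le|A_0(X_\zeta)|+|t_\zeta|\,|A_1(X_\zeta)|\le c$.

\emph{Step 3: conclusion.} Let $P$ be the Taylor polynomial of $G$ at $z_0$ of degree $r-1$. Cauchy's estimates for $\zeta\mapsto G(z_\zeta)$ give
$$
|g(z)-P(z)|\le c\sum_{k\ge r}(nh)^k\le2c(nh)^r,
$$
which is Assertion A. The case $r=1$ gives $|g(z)-g(z_0)|\le cn\sd(z,z_0)$, an inequality that is trivial when $\sd(z,z_0)>\frac1{2n}$. By Lemma \ref{lem:sep}, $\sd_\Omega\le c\,\sd$.

For the reverse inequality, test the definition of $\sd_\Omega$ with the polynomials $x_i$, $t/\sqrt{1+\varrho^2}$, $1-2u^2$ and $1-2v^2$. Since $\arccos(1-2s^2)=2\arcsin s$ for $0\le s\le1$, each coordinate difference in \eqref{eq:distX} is at most $c\,\sd_\Omega(z,z')$.
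\end{proof}

\subsection{A family of doubling weights}
Let $B_+(z,h)$ be the ball for the distance $\|X(z)-X(z')\|$ in the half containing $z$. Then $B(z,h)$ contains $B_+(z,h/2)$, and is contained in the union of $B_+(z,h)$ and its reflection under $t\mapsto-t$. So a measure that is even in $t$ and doubling on one half is doubling for $\sd$. This covers the even doubling weights of \cite{X2}.

Let $\sigma$ be the surface measure of $\SS^m$. On a half of the solid, $\d x\,\d t=uv|t|^{-1}\d\sigma(X)$, with $u\le|t|$. On a half of the surface, the area element is comparable to $\d x=v\,\d\sigma(X)$. For $0<h\le1$, the measure of $B(z,h)$ is therefore equivalent to
$$
h^{d+1}\frac{(u+h)(v+h)}{|t|+h}\qquad\text{and}\qquad h^d(v+h),
$$
respectively. Indeed, these densities are at most a constant times $(u+h)(v+h)/(|t|+h)$ and $v+h$ on $B_+(z,h)$, and are of that size on a fixed proportion of it. Both measures are thus doubling. Our theorems also allow doubling measures with no symmetry and with singularities anywhere in $\Omega$.

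\subsection{Characterization of best approximation}
It remains to verify Assertions B and C. We need an elementary fact.

\begin{lem}\label{lem:analytic}
Let $\mathcal G$ be a finite dimensional space of functions real analytic near a compact interval $J$, and let $M\ge1$. There is a constant $c$ such that $\sup_{I'}|g|\le c\sup_I|g|$ for $g\in\mathcal G$ and all intervals $I\subset I'\subset J$ with $|I'|\le M|I|$.
\end{lem}

\begin{proof}
Normalize $\sup_J|g|=1$. By analyticity and compactness, there are $K$ and $c'>0$ such that $\max_{k\le K}|g^{(k)}(\t)|\ge c'$ for all such $g$ and all $\t\in J$. Let $T$ be the Taylor polynomial of degree $K$ of $g$ at an endpoint of $I$. For $|I|\le1$, we have $\sup_I|T|\ge c''|I|^K$ and $\sup_{I'}|g-T|\le c|I|^{K+1}$. So if $|I|$ is at most a small constant $\varepsilon$, then
$$
\sup_{I'}|g|\le c\sup_{I'}|T|\le c\sup_I|T|\le c\sup_I|g|.
$$
The same bounds show that $\sup|g|$ is bounded below on every interval of length $\varepsilon$. This settles the case $|I|>\varepsilon$.
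\end{proof}

\begin{prop}\label{prop:BC}
Assertion B holds for every $r\ge1$. Assertion C holds with $h_0=\infty$ if $\varrho=0$, and with $h_0=2\varrho$ if $\varrho>0$.
\end{prop}

\begin{proof}
The map $(x,t)\mapsto((x,u),t)$ identifies $\XX^{d+1}$ isometrically with the part $u\ge0$ of $\XX_0^{d+2}$. The folding $u\mapsto|u|$ takes a ball of $\XX_0^{d+2}$ centered in this part onto the corresponding ball of $\XX^{d+1}$. Thus it suffices to prove Assertion B on the surface.

Write $x=\xi\sin\t$ with $\xi\in\SS^{d-1}$. If $\varrho=0$, take $t=\sin\t$ and $\t\in J=[-\frac\pi2,\frac\pi2]$, which covers all of $\Omega$. If $\varrho>0$, take $t=\pm\sqrt{\varrho^2+\sin^2\t}$ and $\t\in J=[0,\frac\pi2]$, which covers the half containing the center $z_0$. In both cases $X=(\xi\sin\t,\cos\t)$. Since $\|x-x_0\|$ and $|\sin\t_0|\,\|\xi-\xi_0\|$ differ by at most $|\sin\t-\sin\t_0|\le\sd(z,z_0)$, we have
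$$
\sd(z,z_0)\sim|\t-\t_0|+|\sin\t_0|\,\|\xi-\xi_0\|.
$$
Let $U(h)$ be the product set defined by $|\t-\t_0|\le h$ and $|\sin\t_0|\arccos\la\xi,\xi_0\ra\le h$. Then $U(h/c)\subset B(z_0,h)$, and the parametrized part of $B(z_0,2h)$ lies in $U(ch)$.

For fixed $\xi$, a polynomial $P\in\Pi_{r-1}$ belongs, as a function of $\t$, to a fixed finite dimensional space of analytic functions on $J$. For fixed $\t$, it is a trigonometric polynomial of degree less than $r$ along each great circle through $\xi_0$. Applying Lemma \ref{lem:analytic} in each variable gives
\begin{equation}\label{eq:U}
\sup_{U(Mh)}|P|\le c_M\sup_{U(h)}|P|,\qquad M\ge1.
\end{equation}
This proves Assertion B, unless $\varrho>0$ and $B(z_0,2h)$ meets the other half. In that case $h\ge\varrho$, so \eqref{eq:U} bounds the supremum of $|P|$ over the whole half containing $z_0$ by $c\sup_{B(z_0,h)}|P|$. That supremum is a norm on $\Pi_{r-1}$. Indeed, if $a(x)+tb(x)$ vanishes on a half, then $a^2=(\varrho^2+\|x\|^2)b^2$, and so $a=b=0$ because $\varrho^2+\|x\|^2$ is irreducible. Equivalence of norms on $\Pi_{r-1}$ completes the proof of Assertion B.

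For Assertion C, let $z,z'$ lie in the same half. Join $X(z)$ to $X(z')$ by a shortest great arc on which $u,v\ge0$. The corresponding path in that half stays within distance $2\sd(z,z')$ of $z$. Points in different halves satisfy $\sd(z,z')\ge|t|+|t'|\ge2\varrho$, which settles the case $\varrho>0$. If $\varrho=0$, we join such points through the apex, using $\sd(z,0)\le3|t|$ and $\sd(z',0)\le3|t'|$.
\end{proof}

Propositions \ref{prop:TaylorX} and \ref{prop:BC}, together with Section 3, prove Theorem \ref{thm:domains} for $\XX_0^{d+1}$ and $\XX^{d+1}$.

\section{Homogeneous space on convex bodies}

We recall two theorems of Dai and Prymak, which identify the distance, and then verify the three assertions.

\subsection{Distance on a convex body}
After an affine change of variables, John's theorem lets us assume that the convex body $\Omega\subset\RR^d$ contains $\{\|x\|\le1\}$ and lies in $\{\|x\|\le d\}$. For $\nu\in\SS^{d-1}$, let $\ell_\nu(x)=\la x,\nu\ra-\min_{z\in\Omega}\la z,\nu\ra$, and define
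\begin{equation}\label{eq:distC}
\sd(x,y)=\max_{\nu\in\SS^{d-1}}\Big|\sqrt{\ell_\nu(x)}-\sqrt{\ell_\nu(y)}\Big|.
\end{equation}
This distance satisfies $c\|x-y\|\le\sd(x,y)\le\|x-y\|^{1/2}$. By \cite[Theorems 2.1 and 2.3]{DP2},
\begin{equation}\label{eq:DP}
|g(x)-g(y)|\le cn\sd(x,y)\|g\|_\infty,\qquad g\in\Pi_n,
\end{equation}
and the Lebesgue measure of $\{y\in\Omega:\sd(x,y)\le2h\}$ is at most $4^d$ times that of $\{y\in\Omega:\sd(x,y)\le h\}$. So the Lebesgue measure is doubling. Lemma \ref{lem:sep} gives $\sd_\Omega\le c\,\sd$. Since $0\le\ell_\nu\le2d$, the test polynomials $1-\ell_\nu/d$ give $\sd\le c\,\sd_\Omega$.

\subsection{Characterization of best approximation}

\begin{prop}\label{prop:convex}
On a convex body, Assertions A and B hold for every $r\ge1$, and Assertion C holds with $h_0=\infty$.
\end{prop}

\begin{proof}
For $a,b\ge0$ and $0\le\tau\le1$, we have $|\sqrt{(1-\tau)a^2+\tau b^2}-a|\le\sqrt\tau\,|b-a|$. Hence $x_\tau=x+\tau(y-x)$ satisfies
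\begin{equation}\label{eq:seg}
\sd(x,x_\tau)\le\sqrt\tau\,\sd(x,y).
\end{equation}
This proves Assertion C. If $y\in B(x,2h)$, then $x_\tau\in B(x,h)$ for $\tau\le\frac14$. Assertion B follows from the equivalence of the uniform norms on $[0,\frac14]$ and $[0,1]$ for polynomials in $\tau$ of degree less than $r$.

For Assertion A, fix $n$ and define, for $e\in\RR^d$,
$$
|e|_x=\max_\nu\frac{|\la e,\nu\ra|}{\sqrt{\ell_\nu(x)}+1/n},\qquad\text{so that}\qquad |e|_y\le(1+n\sd(x,y))|e|_x.
$$
We first show that the directional derivative satisfies
\begin{equation}\label{eq:der}
|\partial_eg(x)|\le cn|e|_x\|g\|_\infty,\qquad g\in\Pi_{2n},\ x\in\Omega.
\end{equation}
Let $\l=1+n^{-2}$ and $g_\l(y)=g(\l y)$. Chebyshev's growth estimate on the segments $[0,y]$ gives $\|g_\l\|_\infty\le e^4\|g\|_\infty$. The point $x'=x/\l$ is interior. Since $\ell_\nu$ is affine and $\ell_\nu(0)\ge1$, we have $\ell_\nu(x')\ge\frac12(\ell_\nu(x)+n^{-2})$. Therefore $\sd(x',x'+\varepsilon e)\le2\varepsilon|e|_x$ for small $\varepsilon>0$. Applying \eqref{eq:DP} to $g_\l$ and letting $\varepsilon\to0$ proves \eqref{eq:der}.

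Now let $g\in\Pi_n$, and let $T=R_n(x,\cdot)$ be given by Proposition \ref{prop:R}. Since $T(x)=1$, we have $\partial_eg(x)=\partial_e(gT)(x)-g(x)\partial_eT(x)$. Thus \eqref{eq:der} gives $|\partial_eg(x)|\le cn|e|_x\|gT\|_\infty$. We apply this to $\partial_e^kg$ and use $\sup_yT(y)|e|_y^k\le c_k|e|_x^k$. By induction on $k$,
$$
|\partial_e^kg(x)|\le c_k(n|e|_x)^k\|g\|_\infty,\qquad x\in\Omega.
$$

Finally, let $h=\sd(x,y)\le1/n$ and $e=y-x$. Then $|\la e,\nu\ra|\le h(2\sqrt{\ell_\nu(x)}+h)$, so $|e|_x\le2h$. By \eqref{eq:seg}, $|e|_{x_\tau}\le4h$ for $0\le\tau\le1$. Taylor's formula on $[x,y]$ now gives Assertion A, with $P$ the Taylor polynomial of $g$ at $x$ of degree $r-1$.
\end{proof}

Proposition \ref{prop:convex} and Section 3 complete the proof of Theorem \ref{thm:domains}.

\end{document}
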